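\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\tr}{\textnormal{tr}}
\newcommand{\ric}{\textnormal{Ric}}
\newcommand{\vol}{\textnormal{Vol}}
\newcommand{\diam}{\textnormal{diam}}
\newcommand{\sR}{\textnormal{R}}
\newcommand{\aR}{\overline{\textnormal{R}}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Diameter and scalar curvature estimates]{A short proof of the diameter and scalar curvature estimates for long-time solutions of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jian and Song proved that the diameter stays bounded along the normalized K\"ahler-Ricci flow on a compact K\"ahler manifold with semi-ample canonical bundle, complementing the scalar curvature bound of Song and Tian. We give a short proof of both bounds. The diameter bound comes from one auxiliary Monge-Amp\`ere equation and one integration by parts on a well-chosen ball. It needs no uniform $L^\infty$-estimate for potentials, and no Green's function, heat kernel, Sobolev inequality or entropy. The same auxiliary equation bounds the Ricci potential, and the maximum principle then bounds the scalar curvature. Apart from the existence of the flow, the only theorems we quote are Yau's theorem and the positivity of Tian's $\alpha$-invariant.
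\end{abstract}

\maketitle

\section{Introduction}

Beginning with Cao \cite{Ca}, Tsuji \cite{Ts} and Song-Tian \cite{ST1, ST2}, the K\"ahler-Ricci flow has been used to deform a K\"ahler metric on a minimal model toward a canonical one. Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$ and let $g_0$ be a K\"ahler metric on $X$. We study the normalized flow
\begin{equation}\label{krflow}
\frac{\partial g}{\partial t} = -\ric(g) - g, \qquad g|_{t=0} = g_0 .
\end{equation}
It can be continued for all time when the canonical bundle $K_X$ is nef, that is, when $c_1(K_X)$ lies in the closure of the K\"ahler cone. This is the case if $K_X$ is semi-ample, meaning that $mK_X$ is generated by its global sections for some $m\geq 1$. Unless $X$ is of general type, the volume of $g(t)$ tends to zero, and this collapsing makes distances hard to control.

For $X$ of general type, the scalar curvature was bounded by Z. Zhang \cite{Zh} and the diameter by Wang \cite{W}. For semi-ample $K_X$, Song-Tian \cite{ST3} bounded the scalar curvature. Song-Tian-Zhang \cite{STZ} bounded the diameter when $n=2$, or when the general fibre of the pluricanonical map is a torus. Jian and Song \cite{JS} settled the general semi-ample case. They combined the scalar curvature bound with Bamler's estimates for the pointed Nash entropy \cite{Ba}, the convergence of the flow away from the singular fibres, and the almost convexity of the regular part of the limit \cite{STZ}. Our purpose is to give a simple proof of their main theorem.

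\begin{theorem}[{\cite[Theorem 1.1]{JS}}]\label{main1}
Let $K_X$ be semi-ample and let $g_0$ be any K\"ahler metric on $X$. Then the solution $g(t)$ of (\ref{krflow}) exists for $t\in[0,\infty)$, and there is $C=C(g_0)>0$ such that its scalar curvature $\sR(t)$ and its diameter satisfy
$$\sup_X |\sR(t)| + \diam_{g(t)}(X) \leq C \qquad \text{for all } t\geq 0 .$$
\end{theorem}

We prove the diameter bound first, and this part of the argument uses only that $K_X$ is nef. It therefore also gives the following known extension. This is due to Guo-Phong-Song-Sturm \cite{GPSS1} for nonnegative Kodaira dimension, and to Guedj-T\^o \cite{GT}, Vu \cite{V} and Guo-Phong-Song-Sturm \cite{GPSS2} in general.

\begin{theorem}\label{main2}
Let $K_X$ be nef and let $q>2n$. There are $C=C(g_0)>0$ and $c=c(g_0,q)>0$ such that for all $t\geq 0$, $x\in X$ and $0<\rho\leq 1$,
$$\diam_{g(t)}(X)\leq C, \qquad \vol_{g(t)}\big(B_{g(t)}(x,\rho)\big)\geq c\,\rho^{q}\,\vol_{g(t)}(X).$$
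\end{theorem}

The proofs in \cite{GPSS1, GT, V, GPSS2} pass through uniform bounds for the Green's function or through the Sobolev inequality of \cite{GPSS3}. The shortest earlier route that we know comes from two recent notes of Guo-Song-Sturm. Given an upper bound for the normalized volume form, it has four steps.
\begin{enumerate}
\item Ko{\l}odziej's $L^\infty$-estimate \cite{Ko} holds uniformly in degenerating classes \cite{EGZ, DP}. The proof in \cite{GSS1} uses the heat kernel and an auxiliary Monge-Amp\`ere equation.
\item This estimate and a second Monge-Amp\`ere equation give an $L^\infty$-estimate for the Poisson equation \cite{GSS2}.
\item An auxiliary Poisson equation gives the Sobolev inequality \cite{GSS2}.
\item Testing the Sobolev inequality on cut-off functions at all scales bounds the volume of balls from below.
\end{enumerate}

Our observation is that the last step can be carried out without the first three. Suppose that a ball of radius $r$ carries a small fraction $v$ of the volume. Yau's theorem provides a function whose Laplacian on this ball is at least of order $v^{-1/n}$. We make no attempt to bound this function pointwise. The $\alpha$-invariant shows that its \emph{average} size on the ball is at most of order $\log(1/v)$. If the concentric ball of radius $r/2$ has comparable volume, this is enough for an integration by parts to give
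\begin{equation}\label{idea}
r^2\leq C v^{1/n}\log (C/v).
\end{equation}
Such a radius is found by minimizing a volume ratio, and Theorem \ref{main2} follows. Applied to a sublevel set of the K\"ahler potential in place of a ball, the same construction gives the potential bound needed for the scalar curvature. So we do not quote the $L^\infty$-estimate or the theorem of \cite{ST3} for that half of Theorem \ref{main1} either.

Several ingredients are borrowed. Comparison with an auxiliary Monge-Amp\`ere equation is the method of Chen-Cheng \cite{CC} and Guo-Phong-Tong \cite{GPT}. Guo-Song \cite{GS} concentrated such an equation on a geodesic ball to prove non-collapsing under a local lower Ricci bound. The passage to a doubling radius is familiar from Perelman's non-collapsing argument, see \cite{SeT}. The integration by parts is the classical Caccioppoli inequality, a form of which is applied to a bounded function in \cite{GSS2}. W. Zhang and Y. Zhang \cite{ZZ} derive an inequality of the type (\ref{idea}) from Green's function estimates, and use it to obtain a lower volume bound of order $\rho^{2n}/\log^n(e/\rho)$. For the scalar curvature we follow the strategy of \cite{ST3}, with shorter steps. What we claim as new is the proof, not the statements. We do not address the Sobolev and Green's function estimates of the works above, or the other results of \cite{JS} (volume estimates with exponent $2n$, limit spaces and Ricci curvature).

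The paper is arranged as follows. In \S 2 we state the quoted theorems and bound the volume form from above. Two lemmas used in both halves of the proof are given in \S 3, and Theorem \ref{main2} is proved in \S 4. We bound the Ricci potential in \S 5 and the scalar curvature in \S 6.

\section{Basic estimates}

We use three classical theorems on a compact connected K\"ahler manifold $X$.

\begin{theorem}[\cite{Ca, Ts, TZ}]\label{exist}
If $K_X$ is nef, then (\ref{krflow}) has a smooth solution on $X\times[0,\infty)$ for every K\"ahler metric $g_0$.
\end{theorem}

\begin{theorem}[Yau \cite{Y}]\label{yau}
Let $\omega$ be a K\"ahler form and let $F>0$ be a smooth function with $\int_X F\omega^n=\int_X\omega^n$. Then there is a smooth function $\xi$ with $\omega+\ddbar\xi>0$ and $(\omega+\ddbar\xi)^n=F\omega^n$.
\end{theorem}

\begin{theorem}[Tian {\cite[Proposition 2.1]{Ti}}]\label{tian}
For each K\"ahler form $\beta$ there are $\alpha, C>0$ such that $\int_X e^{-\alpha\psi}\beta^n\leq C$ for all smooth $\psi$ with $\beta+\ddbar\psi\geq 0$ and $\sup_X\psi=0$.
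\end{theorem}

Theorem \ref{yau} serves only as an existence statement, and Theorem \ref{tian} is applied to one fixed form $\beta$.

Assume that $K_X$ is nef. Let $\omega=\omega(t)=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ be the K\"ahler form of $g(t)$. For real functions we write
$$\Delta f=g^{i\bar j}f_{i\bar j}, \qquad \langle\nabla f,\nabla h\rangle=\textnormal{Re}\big(g^{i\bar j}f_ih_{\bar j}\big), \qquad \Box=\partial_t-\Delta,$$
and we put $\sR=g^{i\bar j}R_{i\bar j}$. Thus $\Delta f$, $|\nabla f|^2$ and $\sR$ are half of their Riemannian counterparts. Geodesic balls are taken to be closed.

Fix a smooth volume form $\Omega$ with $\int_X\Omega=1$, and let $\chi=\ddbar\log\Omega\in 2\pi c_1(K_X)$. The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $X$, $g_0$, $\Omega$ and, where it occurs, $q$. Define a probability measure $\mu=\mu_t$ and functions $u$, $\varphi$ by
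\begin{equation}\label{defs}
d\mu=\frac{\omega^n}{\int_X\omega^n}=e^u\,\Omega, \qquad \varphi(t)=\int_0^te^{s-t}u(s)\,ds .
\end{equation}
Then $u=\varphi+\partial_t\varphi$, and $u$ is a Ricci potential in the sense that
\begin{equation}\label{ricpot}
\ric(\omega)=-\chi-\ddbar u .
\end{equation}
The flow reads $\partial_t(e^t\omega)=e^t(\chi+\ddbar u)$, which integrates to
$$\omega=\theta_t+\ddbar\varphi, \qquad \theta_t=e^{-t}\omega(0)+(1-e^{-t})\chi .$$
We let
$$\cH_t=\Big\{\psi\in C^\infty(X,\mathbb{R}) : \ \theta_t+\ddbar\psi>0,\ \sup_X\psi=0\Big\}, \qquad \widetilde\varphi=\varphi-\sup_X\varphi\in\cH_t .$$
Since $\partial_t\omega^n=-(\sR+n)\omega^n$, we also have
\begin{equation}\label{udot}
\partial_t u=\aR-\sR, \qquad \text{where } \aR=\int_X\sR\,d\mu .
\end{equation}

The next two lemmas are standard, compare \cite{ST3, GPSS1, GT}.

\begin{lemma}\label{lower}
There is $C_0>0$ such that $\sR\geq -C_0$, $-C_0\leq\aR\leq 0$ and $\partial_tu\leq C_0$.
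\end{lemma}

\begin{proof}
From $\partial_t\ric=\ddbar\,\sR$ and (\ref{krflow}) we get
\begin{equation}\label{evR}
\Box\,\sR=|\ric|^2+\sR\geq \frac{\sR^2}{n}+\sR .
\end{equation}
The right side is positive where $\sR<-n$, so the minimum principle gives $\sR\geq -C_0$. As $K_X$ is nef, $\int_X\sR\,\omega^n=-n\int_X\chi\wedge\omega^{n-1}\leq 0$. The last bound now follows from (\ref{udot}).
\end{proof}

\begin{lemma}\label{upper}
We have $|\sup_X\varphi|\leq C$ and $u\leq C$. Moreover, there are $\alpha>0$ and $A\geq e$ such that
\begin{equation}\label{alpha}
\int_Xe^{-\alpha\psi}\,d\mu\leq A \qquad \text{for all } t\geq 0 \text{ and } \psi\in\cH_t .
\end{equation}
\end{lemma}

\begin{proof}
Choose a K\"ahler form $\beta$ dominating both $\omega(0)$ and $\chi$. Then $\theta_t\leq\beta$, so Theorem \ref{tian} gives
\begin{equation}\label{alpha0}
\int_Xe^{-\alpha\psi}\,\Omega\leq C \qquad \text{for all } t\geq 0 \text{ and } \psi\in\cH_t .
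\end{equation}
By Jensen's inequality $\int_Xu\,\Omega\leq\log\int_Xe^u\Omega=0$, and so $\int_X\varphi\,\Omega\leq 0$ by (\ref{defs}). Hence $\sup_X\varphi\leq\int_X(-\widetilde\varphi)\,\Omega\leq C$ by (\ref{alpha0}).

Next, $\partial_t(e^t\partial_t\varphi)=e^t\partial_tu\leq C_0e^t$, so $\partial_t\varphi\leq C$. This means that $u\leq\varphi+C$, and so $u$ is bounded above. Since $\int_Xe^u\Omega=1$ forces $\sup_Xu\geq 0$, it also follows that $\sup_X\varphi\geq -C$. Finally, (\ref{alpha}) follows from (\ref{alpha0}) and $d\mu=e^u\Omega\leq C\Omega$.
\end{proof}

\section{Auxiliary potentials and doubling scales}

In this section the time $t$ is fixed. The first lemma moves half of the total volume onto a given set.

\begin{lemma}\label{aux}
Let $E\subset X$ be compact with $v=\mu(E)>0$. Then there is $\psi\in\cH_t$ such that
$$\tr_\omega(\theta_t+\ddbar\psi)>n\,(2v)^{-1/n} \qquad\text{on } E .$$
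\end{lemma}

\begin{proof}
Choose a smooth function $F>0$ with $F\geq 1$ on $E$ and $\int_XF\,d\mu<2v$. By Theorem \ref{yau} there is $\psi\in\cH_t$ with
$$(\theta_t+\ddbar\psi)^n=\frac{F}{\int_XF\,d\mu}\,\omega^n .$$
Now apply the inequality between the arithmetic and geometric means.
\end{proof}

The second lemma selects the set to which the first will be applied.

\begin{lemma}\label{scale}
Let $f$ be a Lipschitz function on $X$ with $\min_Xf=0$, and write $E_s=\{f\leq s\}$. For any $q>2n$ and $\rho>0$ there is $r\in(0,\rho]$ such that $v=\mu(E_r)>0$ satisfies
\begin{equation}\label{doubling}
\mu(E_{r/2})\geq 2^{-q}v, \qquad \frac{\mu(E_\rho)}{\rho^q}\geq\frac{v}{r^q}.
\end{equation}
\end{lemma}

\begin{proof}
If $L>0$ is a Lipschitz constant for $f$, then $E_s$ contains the ball of radius $s/L$ about a zero of $f$. As $g(t)$ is smooth and $q>2n$, it follows that $s^{-q}\mu(E_s)\to\infty$ when $s\to 0$. Hence $s^{-q}\mu(E_s)$ attains its minimum over $\{\rho,\rho/2,\rho/4,\dots\}$ at some $r$. Comparing with $s=r/2$ and $s=\rho$ gives (\ref{doubling}).
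\end{proof}

No lower bound for $r$ is asserted, and none will be needed.

\section{Diameter estimate}

The following proposition is the main step of the paper. The only estimate along the flow that enters its proof is (\ref{alpha}).

\begin{proposition}\label{ball}
For any $q>2n$ there is $c=c(n,q,\alpha,A)>0$ such that
$$\mu\big(B_{g(t)}(x,\rho)\big)\geq c\,\rho^q \qquad\text{for all } t\geq 0,\ x\in X,\ 0<\rho\leq 1 .$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{scale} to $f=d_{g(t)}(x,\cdot)$, so that $E_s=B_{g(t)}(x,s)$. We obtain $r\leq\rho$ and $v=\mu(E_r)$, and by (\ref{doubling}) it suffices to show that $v\geq cr^q$.

Let $\psi$ be given by Lemma \ref{aux} for the set $E_r$, and put
$$p=\log\frac{A}{v}\geq 1, \qquad w=\frac{\alpha}{p}\,(\psi-\widetilde\varphi).$$
Since $\Delta(\psi-\widetilde\varphi)=\tr_\omega(\theta_t+\ddbar\psi)-n$, we have
\begin{equation}\label{lapw}
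\Delta w\geq\lambda:=\frac{n\alpha}{p}\Big((2v)^{-1/n}-1\Big) \qquad\text{on } E_r .
\end{equation}
Both $\psi$ and $\widetilde\varphi$ are nonpositive, so $pw\leq-\alpha\widetilde\varphi$ and $-pw\leq-\alpha\psi$. Thus $\int_Xe^{\pm pw}d\mu\leq A$ by (\ref{alpha}). H\"older's inequality and the choice of $p$ give
\begin{equation}\label{average}
\int_{E_r}e^{\pm w}\,d\mu\leq A^{1/p}\,v^{1-1/p}=e\,v .
\end{equation}

The Lipschitz function $\eta=\max(r-f,0)$ vanishes outside $E_r$ and has $|\nabla\eta|\leq 1$ almost everywhere. We use (\ref{lapw}), integrate by parts and complete the square:
\begin{equation}\label{cacc}
\lambda\int_X\eta^2e^w\,d\mu\leq\int_X\eta^2e^w\Delta w\,d\mu
=\int_X\Big(|\nabla\eta|^2-|\nabla\eta+\eta\nabla w|^2\Big)e^w\,d\mu\leq e\,v .
\end{equation}
On the other hand, $\eta\geq r/2$ on $E_{r/2}$. By (\ref{doubling}), the Cauchy-Schwarz inequality and (\ref{average}),
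\begin{equation}\label{cs}
\Big(\frac r2\cdot 2^{-q}v\Big)^2\leq\Big(\int_{E_r}\eta\,d\mu\Big)^2\leq e\,v\int_X\eta^2e^w\,d\mu .
\end{equation}
If $\lambda>0$, then (\ref{cacc}) and (\ref{cs}) give $\lambda r^2\leq 4^{q+1}e^2$, and this is trivially true if $\lambda\leq 0$. Since $r\leq 1\leq p$, the definition of $\lambda$ now yields $r^2(2v)^{-1/n}\leq Cp$. Hence
$$r^2\leq C\,v^{1/n}\log\frac Av\leq C'\,v^{2/q},$$
where the last step uses $2/q<1/n$ and $v\leq 1$. The constants $C$ and $C'$ depend only on $n,q,\alpha,A$, so $v\geq cr^q$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The volume bound is Proposition \ref{ball}. Taking $q=2n+1$ and $\rho=1$, we see that every unit ball has $\mu$-measure at least $c$. Let $D=\diam_{g(t)}(X)$, and mark the points at distance $0,3,6,\dots$ from one end of a minimizing geodesic of length $D$. There are more than $D/3$ of them, and the unit balls about them are disjoint. As $\mu(X)=1$, we get $D\leq 3/c$.
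\end{proof}

\section{Estimates for the Ricci potential}

For the rest of the paper $K_X$ is semi-ample, and we make a particular choice of $\Omega$. Let $\sigma_0,\dots,\sigma_N$ be sections of $mK_X$ without common zeros, and let $\Phi=[\sigma_0:\dots:\sigma_N]:X\to\mathbb{P}^N$. We take $\Omega$ to be the constant multiple of the volume form $\big(\sum_j|\sigma_j|^2\big)^{1/m}$ that has total mass one. Then
$$\chi=\frac1m\Phi^*\omega_{FS}\geq 0, \qquad\text{and hence}\qquad \theta_t>0 .$$

The bound for $\varphi$ below is a case of the uniform Ko{\l}odziej estimate \cite{Ko, EGZ, DP}. Our proof is a variant of the comparison argument of \cite{GPT}, with Lemma \ref{scale} in place of De Giorgi iteration.

\begin{proposition}\label{c0}
There is $C>0$ such that $|\varphi|\leq C$ on $X\times[0,\infty)$.
\end{proposition}

\begin{proof}
Fix $t$ and apply Lemma \ref{scale} to $f=\varphi-\min_X\varphi$, with $q=2n+1$ and $\rho=1$. We obtain $r\leq 1$ and $v=\mu(E_r)$, and we claim again that $v\geq cr^q$. This is clear if $v\geq 1/2$, so we may assume that $\delta=(2v)^{1/n}<1$.

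Let $\psi$ be given by Lemma \ref{aux} for the set $E_r$. Since $\theta_t>0$,
$$\Delta(f-\delta\psi)=n-(1-\delta)\,\tr_\omega\theta_t-\delta\,\tr_\omega(\theta_t+\ddbar\psi)<0 \qquad\text{on } E_r .$$
So $f-\delta\psi$ attains its minimum at a point where $f>r$. As $\psi\leq 0$, it follows that $f-\delta\psi>r$ on all of $X$. In particular $-\psi\geq r/(2\delta)$ on $E_{r/2}$. Now (\ref{alpha}) and (\ref{doubling}) give $2^{-q}v\,e^{\alpha r/(2\delta)}\leq A$, and therefore
$$r\leq\frac{2}{\alpha}\,(2v)^{1/n}\log\frac{2^qA}{v}\leq C\,v^{1/q}.$$
This proves the claim, and so $\mu(E_1)\geq c$ by (\ref{doubling}).

Let $M=\max_X\varphi-\min_X\varphi$. On $E_1$ we have $-\widetilde\varphi\geq M-1$, so (\ref{alpha}) gives $c\,e^{\alpha(M-1)}\leq A$. Thus $M\leq C$. Since $|\sup_X\varphi|\leq C$ by Lemma \ref{upper}, the proposition follows.
\end{proof}

\begin{corollary}\label{ubound}
There is $C>0$ such that $|u|\leq C$ on $X\times[0,\infty)$.
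\end{corollary}

\begin{proof}
The upper bound is part of Lemma \ref{upper}. By Proposition \ref{c0}, (\ref{defs}) and $\partial_tu\leq C_0$,
\[
-C\leq e\,\varphi(t+1)-\varphi(t)=\int_0^1e^s\,u(t+s)\,ds\leq(e-1)\big(u(t)+C_0\big). \qedhere
\]
\end{proof}

\section{Scalar curvature estimate}

Let $\tau=\tr_\omega\chi\geq 0$. The trace of (\ref{ricpot}) is $\Delta u=-\sR-\tau$, so (\ref{udot}) becomes
\begin{equation}\label{evu}
\Box u=\tau+\aR ,
\end{equation}
where $\aR$ is a bounded function of $t$ alone. We first recall the parabolic Schwarz lemma of Song-Tian \cite{ST1, ST3}, together with its proof.

\begin{lemma}\label{schwarz}
There are $C_1, C>0$ such that on $X\times[0,\infty)$,
$$\tau\leq C_1, \qquad \Box\tau\leq C-C_1^{-1}|\nabla\tau|^2 .$$
\end{lemma}

\begin{proof}
Give $\mathbb{P}^N$ the metric $\omega_{FS}/m$, and let $b\geq 0$ be an upper bound for its bisectional curvature. Then $\tau=|\partial\Phi|^2$, and the Bochner formula for a holomorphic map (the Chern-Lu formula) gives
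$$\Delta\tau\geq|\nabla\partial\Phi|^2+\langle\ric,\chi\rangle-b\tau^2 .$$
By (\ref{krflow}), $\partial_t\tau=\langle\ric,\chi\rangle+\tau$. Hence
\begin{equation}\label{evtau}
\Box\tau\leq\tau+b\tau^2-|\nabla\partial\Phi|^2, \qquad |\nabla\tau|^2\leq\tau\,|\nabla\partial\Phi|^2,
\end{equation}
the second inequality being Cauchy-Schwarz. Where $\tau>0$ these imply $\Box\log\tau\leq 1+b\tau$, and so by (\ref{evu}),
$$\Box\big(\log\tau-(b+1)u\big)\leq C-\tau .$$
Thus a positive maximum of $\tau e^{-(b+1)u}$ on $X\times[0,T]$ occurs either at $t=0$ or at a point where $\tau\leq C$. Since $u$ is bounded and $T$ is arbitrary, $\tau\leq C_1$. The second assertion now follows from (\ref{evtau}).
\end{proof}

In \cite{ST3}, $|\nabla u|^2$ and $\Delta u$ are estimated in turn by means of quotients, after Perelman \cite{SeT}. As $u$ is bounded, one linear combination suffices. Combinations of this Bernstein type were used on Fano manifolds by Bando \cite{Ban}.

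\begin{proposition}\label{scalar}
There is $C>0$ such that $\sR\leq C$ on $X\times[0,\infty)$.
\end{proposition}

\begin{proof}
The Ricci term in Bochner's formula for $\Delta|\nabla u|^2$ cancels the one coming from $\partial_tg^{i\bar j}$. In view of (\ref{evu}), this leaves
$$\Box|\nabla u|^2=|\nabla u|^2-|\nabla\nabla u|^2-|\nabla\overline\nabla u|^2+2\langle\nabla\tau,\nabla u\rangle .$$
Since $\chi\geq 0$ we have $|\chi|\leq\tau\leq C_1$, so (\ref{ricpot}) gives $|\nabla\overline\nabla u|^2=|\ric+\chi|^2\geq\frac12|\ric|^2-C_1^2$. Therefore
\begin{equation}\label{evgrad}
\Box|\nabla u|^2\leq-\tfrac12|\ric|^2+2|\nabla u|^2+|\nabla\tau|^2+C .
\end{equation}
As $u$, $\tau$ and $\aR$ are bounded, (\ref{evu}) also gives
\begin{equation}\label{evu2}
\Box(u^2)=2u\,(\tau+\aR)-2|\nabla u|^2\leq C-2|\nabla u|^2 .
\end{equation}
Now let
$$H=\sR+4|\nabla u|^2+4C_1\tau+6u^2 .$$
We combine (\ref{evR}), (\ref{evgrad}), Lemma \ref{schwarz} and (\ref{evu2}), and use $|\ric|^2\geq\sR^2/n\geq 2\sR-n$. The result is
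$$\Box H\leq-|\ric|^2+\sR-4|\nabla u|^2+C\leq-\sR-4|\nabla u|^2+C+n\leq C'-H ,$$
where the last step holds because $\tau$ and $u$ are bounded. By the maximum principle, $\sR\leq H\leq\max\{C',\ \sup_XH(\cdot,0)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\chi\geq 0$, the bundle $K_X$ is nef, and the flow exists for all time by Theorem \ref{exist}. The diameter is bounded by Theorem \ref{main2}. The scalar curvature is bounded below by Lemma \ref{lower} and above by Proposition \ref{scalar}. The choice of $\Phi$ and $\Omega$ involves only $X$, so all constants depend only on $(X,g_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Bamler, R. {\em Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093

\bibitem{Ban} Bando, S. {\em The K-energy map, almost Einstein K\"ahler metrics and an inequality of the Miyaoka-Yau type}, T\^ohoku Math. J. 39 (1987), 231--235

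\bibitem{Ca} Cao, H.-D. {\em Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372

\bibitem{CC} Chen, X. and Cheng, J. {\em On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021), 909--936

\bibitem{DP} Demailly, J.-P. and Pali, N. {\em Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. 21 (2010), 357--405

\bibitem{EGZ} Eyssidieux, P., Guedj, V. and Zeriahi, A. {\em A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations}, Int. Math. Res. Not. 2008, Art. ID rnn070

\bibitem{GT} Guedj, V. and T\^o, T. D. {\em K\"ahler families of Green's functions}, J. \'Ec. polytech. Math. 12 (2025), 319--339

\bibitem{GPSS1} Guo, B., Phong, D. H., Song, J. and Sturm, J. {\em Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024), 3520--3556

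\bibitem{GPSS2} Guo, B., Phong, D. H., Song, J. and Sturm, J. {\em Diameter estimates in K\"ahler geometry II: removing the small degeneracy assumption}, Math. Z. 308 (2024), Paper No. 43

\bibitem{GPSS3} Guo, B., Phong, D. H., Song, J. and Sturm, J. {\em Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221

\bibitem{GPT} Guo, B., Phong, D. H. and Tong, F. {\em On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. (2) 198 (2023), 393--418

\bibitem{GS} Guo, B. and Song, J. {\em Local noncollapsing for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. 793 (2022), 225--238

\bibitem{GSS1} Guo, B., Song, J. and Sturm, J. {\em An elementary proof of Ko{\l}odziej's $L^\infty$-estimate}, arXiv:2612.34180

\bibitem{GSS2} Guo, B., Song, J. and Sturm, J. {\em A short proof of the uniform Sobolev inequality on K\"ahler spaces}, arXiv:2612.34995

\bibitem{JS} Jian, W. and Song, J. {\em Diameter and Ricci curvature estimates for long-time solutions of the K\"ahler-Ricci flow}, arXiv preprint, January 2021; see also {\em Diameter estimates for long-time solutions of the K\"ahler-Ricci flow}, Geom. Funct. Anal. 32 (2022), 1335--1356

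\bibitem{Ko} Ko{\l}odziej, S. {\em The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117

\bibitem{SeT} Sesum, N. and Tian, G. {\em Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008), 575--587

\bibitem{ST1} Song, J. and Tian, G. {\em The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007), 609--653

\bibitem{ST2} Song, J. and Tian, G. {\em Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. 25 (2012), 303--353

\bibitem{ST3} Song, J. and Tian, G. {\em Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. 138 (2016), 683--695

\bibitem{STZ} Song, J., Tian, G. and Zhang, Z. L. {\em Collapsing behavior of Ricci-flat K\"ahler metrics and long time solutions of the K\"ahler-Ricci flow}, arXiv:1904.08345

\bibitem{Ti} Tian, G. {\em On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246

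\bibitem{TZ} Tian, G. and Zhang, Z. {\em On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006), 179--192

\bibitem{Ts} Tsuji, H. {\em Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133

\bibitem{V} Vu, D.-V. {\em Uniform diameter and non-collapsing estimates for K\"ahler metrics}, J. Geom. Anal. 36 (2026), Paper No. 75

\bibitem{W} Wang, B. {\em The local entropy along Ricci flow, Part A: the no-local-collapsing theorems}, arXiv:1706.08485

\bibitem{Y} Yau, S.-T. {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411

\bibitem{ZZ} Zhang, W. and Zhang, Y. {\em Green function estimates and local volume noncollapsing under $L^p$ volume density condition}, arXiv:2612.37308

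\bibitem{Zh} Zhang, Z. {\em Scalar curvature bound for K\"ahler-Ricci flows over minimal manifolds of general type}, Int. Math. Res. Not. 2009, 3901--3912

\end{thebibliography}

\end{document}
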